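\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\D{{\mathbb D}}
\def\I{{\mathbf 1}}
\def\leb{\mathrm{Leb}_d}
\def\id{\mathrm{id}}
\def\Pos{\mathrm{Pos}}
\def\ep{\varepsilon}
\def\cl#1{{\mathcal #1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textbf{Sharp criteria for positivity and lower bounds\\ for the density of Wiener functionals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent 0pt
\parskip 4pt

\textbf{Abstract.}
A Wiener functional which is close to a conditionally Gaussian vector has a law which locally dominates the Lebesgue measure. We determine how close it has to be. For every Malliavin--Sobolev norm $\|\cdot\|_{k,q}$, the best threshold is the value of an extremal problem in $\R^d$. At distance $r$ from the mean it has order $(1+r)^{k-1-d/q}e^{-r^2/(2q)}$ if $kq>d-1$ or $k=d-1$, and it is zero otherwise. This is the optimal form of a criterion of Bally and Caramellino. We also show that no differentiability is needed if the approximation holds along a sequence of scales with summable errors in $L^q$, $q>1$; neither the summability nor the condition $q>1$ can be dropped. Gaussian lower bounds follow for non-Markovian It\^o processes under a Dini condition.

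\medskip

\textbf{Keywords}: Malliavin calculus, positivity of densities, Gaussian Sobolev spaces, Dini condition, It\^o processes.

\medskip

\textbf{2020 MSC}: 60H07, 60H30.

\section{Introduction}

Given a $d$-dimensional Wiener functional $F$ and a point $y$, we look for the weakest perturbative conditions which provide $\eta,c>0$ such that
\begin{equation}\label{pos}
\P(F\in A)\geq c\,\leb(A)\quad\mbox{for all Borel sets }A\subset B_\eta(y).
\end{equation}
We then write $y\in\Pos(F)$, or $y\in\Pos(\mu)$ if $\mu$ is the law of $F$. When $F$ has a continuous density $p_F$, this means that $p_F(y)>0$. The model case is the value $F=X_T$ of an It\^o process $dX_t=\sigma_tdW_t+b_tdt$. Freezing $\sigma$ at time $T-\delta$ gives
\begin{equation}\label{deco}
F=F_{T-\delta}+G_\delta+R_\delta,
\end{equation}
where $F_{T-\delta}$ is known at time $T-\delta$, $G_\delta$ is conditionally Gaussian with covariance $C_\delta$, and $R_\delta$ is a remainder. One expects (\ref{pos}) as soon as $C_\delta^{-1/2}R_\delta$ is small. The required smallness depends on the distance $r=|C_\delta^{-1/2}(F_{T-\delta}-y)|$. Two questions arise: in which norm should the remainder be small, and how small should it be?

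We first recall the work on strict positivity. Ben Arous and L\'eandre \cite{BAL} characterized the points of positivity of a hypoelliptic heat kernel through the skeleton. Aida, Kusuoka and Stroock \cite{AKS} gave an abstract version, which Inahama and Pei \cite{IP} applied to rough differential equations. For smooth non-degenerate functionals, Hirsch and Song \cite{HS} found criteria in terms of capacities, and of restrictions to $d$-dimensional subspaces of the Cameron--Martin space.

Lower bounds under a H\"ormander condition go back to Kusuoka and Stroock \cite{KS}. The approach based on (\ref{deco}) is due to Kohatsu-Higa \cite{KH}, and was localized by Bally \cite{B}, who uses $d+2$ Malliavin derivatives of the remainder. The result closest to ours is the main theorem of Bally and Caramellino \cite[Theorem 3.3]{BC}. Let $\theta_{\delta,k,q}$ be the conditional $\D^{k,q}$ norm of $C_\delta^{-1/2}R_\delta$. Their theorem gives (\ref{pos}) if $R_\delta\in\bigcap_p\D^{2,p}$ and if, with positive probability, the above distance is at most $r$ and
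\begin{equation}\label{old}
\theta_{\delta,2,q_d}\leq a_d\,e^{-4r^2},
\end{equation}
for certain constants $a_d,q_d$ (their parameter is our $2r$). In \cite{BC14} the same authors extended the underlying comparison of densities. They also showed that $\Pos(F)$ is not empty if $F\in\D^{2,p}$, $p>d$, and its Malliavin matrix is invertible with positive probability. Bally, Caramellino and Pigato \cite{BCP} combined such estimates with local inversion to treat hypoelliptic diffusions.

Less is known about lower bounds when there is little regularity. The one-step Gaussian approximation of Fournier and Printems \cite{FP}, developed in \cite{DR,R}, gives existence and Besov regularity of densities. Zhang \cite{Z} has recently obtained bounded H\"older densities for non-degenerate functionals with slightly more than one derivative. Gaussian lower bounds are available for Markovian equations under assumptions weaker than H\"older continuity \cite{Ku}, and for equations whose drift depends on the path \cite{BK,TT}. We know of no such bound for a general path-dependent diffusion coefficient which is merely H\"older continuous.

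Our main result (Theorem \ref{th-main}) answers both questions. If $R_\delta\in\D^{2,p}$ for one $p>d$, then (\ref{old}) can be replaced, for any $k$ and $q$, by
$$
\theta_{\delta,k,q}<\Theta_{k,q}(r).
$$
Here $\Theta_{k,q}(r)$ is the distance, in a Gaussian Sobolev space on $\R^d$, from the identity to the smooth maps which stay away from a given point of norm $r$. This threshold cannot be increased for any value of $r$. Moreover (Theorem \ref{th-size}),
$$
\Theta_{k,q}(r)\asymp(1+r)^{k-1-d/q}\,e^{-r^2/(2q)}\qquad\mbox{if }kq>d-1\mbox{ or }k=d-1,
$$
and $\Theta_{k,q}\equiv0$ in all other cases. Thus it is enough that the remainder and its first derivative be small in $L^q$, $q>d-1$. We also identify the spaces $\D^{m,p}$ which can replace $\D^{2,p}$, and in these spaces we obtain a Gaussian lower bound whose relative error has the optimal order. The proof uses no integration by parts on the Wiener space. It rests on finite-dimensional slicing, an idea taken from Bouleau and Hirsch \cite{BH} and from \cite{HS}.

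For a single $\delta$, these results show that derivatives are unavoidable. Our second result (Theorem \ref{th-multi}) removes them when (\ref{deco}) is available along a sequence $\delta_n$ such that $C_{\delta_n}$ decreases geometrically. In its simplest form, it asks only that
$$
\sum_{n\geq0}\|\theta_{\delta_n,0,q}\|_\infty\leq a\,e^{-r^2/(2q)}\qquad\mbox{for some }q>1,
$$
with $a>0$ a suitable constant. The proof is a telescoping argument in the spirit of Lindeberg's method and of the parametrix, closed by an inequality of Foster--Lyapunov type.

Our first example is an It\^o process with bounded adapted coefficients, such that the conditional standard deviation of $\sigma$ satisfies a Dini condition. We prove positivity at the elliptic points of the support, and a Gaussian lower bound under ellipticity along a curve. The corresponding statement in \cite[Theorem 4.1]{BC} concerns a component of a diffusion with $C^4_b$ coefficients. Our second example shows that Theorem \ref{th-multi} fails for non-summable errors and for $q=1$.

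Section \ref{sect-finite} contains the finite-dimensional analysis. In Section \ref{sect-wiener} we transfer it to the Wiener space and prove the two criteria. The examples are in Section \ref{sect-ex}, and two elementary estimates are proved in Appendix \ref{app}.

\section{Perturbations of the identity map}\label{sect-finite}

Let $g_M$ be the centered Gaussian density on $\R^d$ with covariance $M$. We set $g=g_I$, $\gamma(dx)=g(x)dx$ and $B_r=B_r(0)$. Tensors carry the Hilbert--Schmidt norm. For an integer $k\geq0$ and $1\leq q<\infty$, $W^{k,q}_\gamma$ is the space of those $u\in W^{k,q}_{loc}(\R^d;\R^d)$ for which
$$
\|u\|_{k,q}^q=\sum_{j=0}^k\int|\nabla^ju|^q\,d\gamma<\infty.
$$
The space $C^\infty_c$ is dense in it. The letter $K$ denotes a constant which may vary, and which in this section depends on $d,k,q$ only. We fix a smooth function $\psi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

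For $N\geq0$ we put
$$
\cl S_N=\{(l,q)\,:\,l\in\{0,1,\ldots\},\ 1\leq q<\infty,\ \mbox{and either }lq>N\mbox{ or }l=N\}.
$$
We use the Sobolev embedding theorem in the following form \cite[Theorem 4.12]{AF}: if $(l,q)\in\cl S_N$, then $W^{l,q}$ of an $N$-dimensional ball embeds continuously in the bounded continuous functions. By local charts the same holds on an $N$-dimensional sphere, the case $N=0$ being trivial. In particular, the elements of $W^{m,p}_\gamma$ are $C^1$ if $(m-1,p)\in\cl S_d$.

\subsection{An extremal problem}

Let $\cl O(y)$ be the set of all $f\in C_b^\infty(\R^d;\R^d)$ with $\inf_x|f(x)-y|>0$. We define
\begin{equation}\label{Theta}
\Theta_{k,q}(r)=\inf\{\|f-\id\|_{k,q}\,:\,f\in\cl O(y)\},\qquad|y|=r.
\end{equation}
By rotation invariance this depends on $r$ only. Adding constants to $f$ shows that $\Theta_{k,q}$ is $1$-Lipschitz. The next lemma says that, below this threshold, a map does much more than approach $y$.

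\begin{lemma}\label{lem-cover}
Let $u\in W^{k,q}_\gamma$ be locally Lipschitz and let $f=\id+u$. If $\|u\|_{k,q}<\Theta_{k,q}(|y|)$, then $y\in\Pos(\gamma\circ f^{-1})$.
\end{lemma}

\textbf{Proof.} Set $\rho(t)=\int_0^te^{-s\psi(s)}ds$, so that $\rho(t)=t$ for $t\leq0$ and $\rho<2$. For $M\geq1$ the map
$$
\pi_M(x)=\big(M+\rho(|x|-M)\big)\frac x{|x|}
$$
is the identity on $B_M$, and is a diffeomorphism of $\R^d$ onto a ball contained in $B_{M+2}$. Its derivatives of each order $j\geq1$ are bounded, uniformly in $M$. In Appendix \ref{app} we check that for $v\in W^{k,q}_\gamma$
\begin{equation}\label{piM}
\|v\circ\pi_M\|_{k,q}\leq K\|v\|_{W^{k,q}(B_{M+2})}\quad\mbox{and}\quad\lim_{M\to\infty}\|v\circ\pi_M-v\|_{k,q}=0.
\end{equation}
Hence we may fix $M$ such that $\eta:=\Theta_{k,q}(|y|)-\|f\circ\pi_M-\id\|_{k,q}>0$. Let $Q$ be the closure of $B_{M+2}$. We claim that $B_\eta(y)\subset f(Q)$.

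Suppose that $y'\in B_\eta(y)$ is not in the compact set $f(Q)$. The mollifications $f_\ep$ converge to $f$ uniformly on $Q$ and in $W^{k,q}(B_{M+2})$. So $f_\ep\circ\pi_M+y-y'\in\cl O(y)$ for small $\ep$, and by (\ref{piM})
$$
\limsup_{\ep\to0}\|f_\ep\circ\pi_M+y-y'-\id\|_{k,q}\leq\|f\circ\pi_M-\id\|_{k,q}+|y-y'|<\Theta_{k,q}(|y|).
$$
This contradicts (\ref{Theta}), and the claim is proved.

Let now $A\subset B_\eta(y)$ be a Borel set and $E=Q\cap f^{-1}(A)$. Then $A=f(E)$, so $\leb(A)\leq L^d\leb(E)$, where $L$ is the Lipschitz constant of $f$ on $Q$. Therefore $\gamma(f^{-1}(A))\geq L^{-d}(\min_Qg)\,\leb(A)$. $\square$

\subsection{The size of the threshold}

We set
$$
\tau_{k,q}(r)=(1+r)^{k-1-d/q}\,e^{-r^2/(2q)}.
$$
Near $y$, the density $g$ varies on the scale $1/s$, where $s=1+|y|$. Accordingly, we associate to $u$ the function $u_y(z)=s\,u(y+z/s)$. For $f=\id+u$ one has
\begin{equation}\label{scale}
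f(y+z/s)-y=(z+u_y(z))/s.
\end{equation}

\begin{lemma}\label{lem-scale}
For $u\in W^{k,q}_\gamma$ and $y\in\R^d$ one has $\|u_y\|_{W^{k,q}(B_1)}\leq K\|u\|_{k,q}/\tau_{k,q}(|y|)$.
\end{lemma}

\textbf{Proof.} Write $\langle x\rangle=(1+|x|^2)^{1/2}$. We use the classical inequality of Hardy type
\begin{equation}\label{hardy}
\int\langle x\rangle^{(k-j)q}|\nabla^ju|^q\,d\gamma\leq K\|u\|_{k,q}^q,\qquad0\leq j\leq k,
\end{equation}
whose proof is recalled in Appendix \ref{app}. On $B_{1/s}(y)$ we have $\langle x\rangle\geq s/K$ and $g(x)\geq e^{-3/2}g(y)$. Hence
$$
\int_{B_1}|\nabla^ju_y|^qdz=s^{(1-j)q+d}\int_{B_{1/s}(y)}|\nabla^ju|^qdx\leq Ks^{(1-k)q+d}e^{|y|^2/2}\|u\|_{k,q}^q.\quad\square
$$

We shall also need the usual logarithmic cut-off functions on $\R^N$, $N\geq1$:
$$
\chi_n(x)=\psi\big(n^{-1}\ln(1/|x|)\big),\qquad n\geq1.
$$
They equal $1$ for $|x|\leq e^{-n}$, vanish for $|x|\geq1$, and tend to $0$ at each $x\neq0$. For $j\geq1$ one has $|\nabla^j\chi_n(x)|\leq K_jn^{-1}|x|^{-j}$. If $(l,q)\notin\cl S_N$, then either $lq<N$, or $lq=N$ and $q>1$. In both cases
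\begin{equation}\label{cap}
\lim_{n\to\infty}n^{-q}\int_{e^{-n}<|x|<1}|x|^{-lq}\,dx=0.
\end{equation}

\begin{theorem}\label{th-size}
If $(k,q)\in\cl S_{d-1}$, then $K^{-1}\tau_{k,q}(r)\leq\Theta_{k,q}(r)\leq K\tau_{k,q}(r)$ for all $r\geq0$. If $(k,q)\notin\cl S_{d-1}$, then $\Theta_{k,q}\equiv0$.
\end{theorem}

\textbf{Proof.} We take $y=re_1$ and $s=1+r$.

\textbf{Step 1: lower bound.} Let $(k,q)\in\cl S_{d-1}$, $f\in\cl O(y)$ and $u=f-\id$. By integration in polar coordinates there is $t\in(1/2,1)$ such that
$$
\sum_{j=0}^k\int_{\partial B_t}|\nabla^ju_y|^q\leq2\|u_y\|^q_{W^{k,q}(B_1)}.
$$
The embedding on the sphere and Lemma \ref{lem-scale} give $\sup_{\partial B_t}|u_y|\leq K\|u\|_{k,q}/\tau_{k,q}(r)$. If this supremum were less than $1/2$, we would have $(z+u_y(z))\cdot z>0$ on $\partial B_t$. By Brouwer's theorem $z+u_y(z)$ would vanish in $B_t$, and by (\ref{scale}) $f$ would take the value $y$. So $\|u\|_{k,q}\geq\tau_{k,q}(r)/(2K)$.

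\textbf{Step 2: upper bound.} Write $z=(z_1,z')$. Let $\chi\in C_c^\infty(\R^{d-1})$ be equal to $1$ near the origin; if $d=1$, then $\chi$ and its norm are understood to be $1$. The function $\phi(t)=(t+2)\psi(t+2)$ vanishes for $t\leq-2$ and satisfies $\phi(t)\geq t+1$ for all $t$. Define $u$ by
$$
u_y(z)=-\chi(z')\phi(z_1)e_1.
$$
Where $\chi(z')=1$, the first coordinate of $z+u_y(z)$ is at most $-1$. Elsewhere $|z+u_y(z)|\geq|z'|$ is bounded away from $0$. So $\id+u$ avoids a neighborhood of $y$.

For $z_1\geq-2$, considering separately $r\geq1$ and $r\leq1$, we find
$$
g(y+z/s)\leq g(y)\exp\Big(-\frac{rz_1}s-\frac{z_1^2}{2s^2}\Big)\leq Kg(y)e^{-z_1/2}.
$$
In the same region $|\nabla^ju_y(z)|\leq K(3+z_1)\sum_{i\leq j}|\nabla^i\chi(z')|$. It follows that
$$
\|u\|_{k,q}^q=\sum_{j=0}^ks^{(j-1)q-d}\int|\nabla^ju_y(z)|^qg(y+z/s)\,dz\leq K\tau_{k,q}(r)^q\,\|\chi\|^q_{W^{k,q}(\R^{d-1})}.
$$
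By Lemma \ref{lem-cover}, $\Theta_{k,q}(r)\leq\|u\|_{k,q}$. A fixed $\chi$ gives the upper bound. If $(k,q)\notin\cl S_{d-1}$, then $d\geq2$ and $\|\chi_n\|_{W^{k,q}(\R^{d-1})}\to0$ by (\ref{cap}), so $\Theta_{k,q}(r)=0$. $\square$

When the norm controls the Jacobian, the lower bound becomes explicit.

\begin{proposition}\label{prop-rel}
Let $(k-1,q)\in\cl S_d$, $u\in W^{k,q}_\gamma$ and $f=\id+u$. For every Borel set $A$,
$$
\gamma(f^{-1}(A))\geq\int_Ag(y)\Big(1-K\frac{\|u\|_{k,q}}{\tau_{k,q}(|y|)}\Big)_+dy.
$$
\end{proposition}

\textbf{Proof.} The map $f$ is $C^1$. By the area formula, $\gamma(f^{-1}(A))\geq\int_Ap(y)dy$, where $p(y)$ is the sum of $g(x)/|\det\nabla f(x)|$ over all $x$ with $f(x)=y$ and $\det\nabla f(x)\neq0$. Fix $y$ and let $\ep=\sup_{B_1}(|u_y|+|\nabla u_y|)$. By the embedding theorem and Lemma \ref{lem-scale}, $\ep\leq K\|u\|_{k,q}/\tau_{k,q}(|y|)$. So it suffices to show that $p(y)\geq g(y)(1-(d+2)\ep)$, and we may assume $\ep\leq1/2$.

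The map $-u_y$ is then a contraction of the closed unit ball. Its fixed point $z$ satisfies $|z|\leq\ep$. At $x=y+z/s$ we have
$$
f(x)=y,\qquad0<\det\nabla f(x)\leq(1+\ep)^d,\qquad g(x)\geq e^{-2\ep}g(y).
$$
Thus $p(y)\geq e^{-(d+2)\ep}g(y)$. $\square$

\begin{example}\label{ex-reg}
We show that neither the error term nor the range in Proposition \ref{prop-rel} can be improved.

$i)$ Let $u_y(z)=\ep\chi_1(z)z$. Then $\|u\|_{k,q}\leq K\ep\,\tau_{k,q}(|y|)$. Near $y$, the measure $\gamma\circ f^{-1}$ has a continuous density, whose value at $y$ is $(1+\ep)^{-d}g(y)$.

$ii)$ Suppose that neither $(k-1,q)$ nor $(m-1,p)$ belongs to $\cl S_d$, and let $v_n(x)=\chi_n(x-y)(x-y)$. One has $|v_n|+|\nabla v_n|\leq K(\chi_n(x-y)+1/n)$. For $j\geq2$, $\nabla^jv_n$ is supported in $\{e^{-n}\leq|x-y|\leq1\}$ and is bounded by $K_jn^{-1}|x-y|^{1-j}$. By (\ref{cap}), $v_n\to0$ in $W^{k,q}_\gamma$ and in $W^{m,p}_\gamma$. So, along a sparse sequence $(n_i)$, the sum $u=\sum_iv_{n_i}$ has arbitrarily small norm in both spaces. Now
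$$
|f(x)-y|=\Big(1+\sum_i\chi_{n_i}(x-y)\Big)|x-y|,
$$
and the first factor is at least $1$ and tends to infinity as $x\to y$. Hence $\gamma(|f-y|<\eta)=o(\eta^d)$ as $\eta\to0$, and $y\notin\Pos(\gamma\circ f^{-1})$.
\end{example}

\section{Perturbations of a conditionally Gaussian vector}\label{sect-wiener}

Let $W=(W^j)_{j\geq1}$ be an infinite-dimensional Brownian motion with natural filtration $(\cl F_t)$. The space $\D^{k,q}$ of $\R^d$-valued functionals is the completion of the smooth cylindrical functionals for the norm $\|R\|_{k,q}^q=\sum_{j=0}^k\E|D^{(j)}R|^q$; see \cite{N}. In particular $\D^{0,q}=L^q$.

\subsection{Preliminary results}

\begin{lemma}\label{lem-mix}
Let $\mu_\omega$ be the conditional law of $F$ given a $\sigma$-field. If $y\in\Pos(\mu_\omega)$ with positive probability, then $y\in\Pos(F)$.
\end{lemma}

\textbf{Proof.} Let $E_n$ be the event that $\mu_\omega\geq n^{-1}\leb$ on $B_{1/n}(y)$. It is measurable, because countably many continuous test functions suffice to check the inequality. Some $E_n$ has positive probability, and (\ref{pos}) holds with $\eta=1/n$ and $c=\P(E_n)/n$. $\square$

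\begin{proposition}\label{prop-slice}
Let $G=(W(h_1),\ldots,W(h_d))$ be the vector of the Wiener integrals of deterministic orthonormal kernels, and let $R\in\D^{k,q}$.

$i)$ If $\|R\|_{k,q}<\Theta_{k,q}(|y|)$ and $R\in\D^{m,p}$ for some $(m-1,p)\in\cl S_d$, then $y\in\Pos(G+R)$.

$ii)$ If $(k-1,q)\in\cl S_d$, then for every Borel set $A$
$$
\P(G+R\in A)\geq\int_Ag(z)\Big(1-K\frac{\|R\|_{k,q}}{\tau_{k,q}(|z|)}\Big)_+dz.
$$
\end{proposition}

\textbf{Proof.} Let $\cl H$ be generated by the Wiener integrals of the kernels orthogonal to $h_1,\ldots,h_d$. It is independent of $G$, and together they generate the $\sigma$-field of $W$. So $R=u(G)$ for an $\cl H$-measurable random function $u$, which is unique $\gamma\otimes\P$-a.e. We claim that $u\in W^{k,q}_\gamma$ a.s. and
\begin{equation}\label{slice}
\E\|u\|_{k,q}^q\leq\|R\|_{k,q}^q.
\end{equation}
If $R$ is smooth and cylindrical, the entries of $\nabla^ju(G)$ are the components of $D^{(j)}R$ along the tensors $h_{i_1}\otimes\cdots\otimes h_{i_j}$, and (\ref{slice}) is Bessel's inequality. In general, take such functionals converging to $R$ in $\D^{k,q}$. The associated random functions form a Cauchy sequence in $L^q(\Omega;W^{k,q}_\gamma)$, whose limit must be $u$. This proves the claim.

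Given $\cl H$, the law of $G+R$ is $\gamma\circ(\id+u)^{-1}$. In case $i)$, the claim for $(m,p)$ shows that $u$ has a.s. a $C^1$ version. By (\ref{slice}), $\|u\|_{k,q}<\Theta_{k,q}(|y|)$ with positive probability. Lemmas \ref{lem-cover} and \ref{lem-mix} give the result. In case $ii)$, we take the expectation in Proposition \ref{prop-rel} and use Jensen's inequality and (\ref{slice}). $\square$

\subsection{Main results}

Fix $0<\delta\leq T$ and an $\cl F_T$-measurable $F$. From now on, (\ref{deco}) means that $F_{T-\delta}$ is $\cl F_{T-\delta}$-measurable and that
$$
G_\delta=\int_{T-\delta}^Th_\delta(s)\,dW_s,\qquad C_\delta=\int_{T-\delta}^Th_\delta(s)h_\delta(s)^*ds,
$$
for an $\cl F_{T-\delta}$-measurable kernel $h_\delta$ with $\int_{T-\delta}^T|h_\delta|^2ds<\infty$ a.s. As in \cite{BC}, on $\{\det C_\delta\neq0\}$ we put
$$
|x|_\delta=|C_\delta^{-1/2}x|,\qquad\theta_{\delta,k,q}^q=\sum_{j=0}^k\E\big(|C_\delta^{-1/2}D^{(j)}R_\delta|^q\,\big|\,\cl F_{T-\delta}\big),
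$$
the derivatives being taken with respect to the increments of $W$ on $[T-\delta,T]$.

\begin{theorem}\label{th-main}
Let $k\geq0$ and $1\leq q<\infty$, and let (\ref{deco}) hold with $R_\delta\in\D^{k,q}$.

\textbf{A.} Assume that $R_\delta\in\D^{m,p}$ for some $(m-1,p)\in\cl S_d$, for instance $m=2$ and $p>d$. If
\begin{equation}\label{crit}
\P\Big(\det C_\delta\neq0,\ \ \theta_{\delta,k,q}<\Theta_{k,q}\big(|F_{T-\delta}-y|_\delta\big)\Big)>0,
\end{equation}
then $y\in\Pos(F)$. When $kq>d-1$ or $k=d-1$, one may replace $\Theta_{k,q}$ by $a\,\tau_{k,q}$, with $a=a(d,k,q)>0$.

\textbf{B.} If $(k-1,q)\in\cl S_d$, there is $K=K(d,k,q)$ such that for every Borel set $A$
$$
\P(F\in A)\geq\int_A\E\Big[\I_{\{\det C_\delta\neq0\}}\,g_{C_\delta}(z-F_{T-\delta})\Big(1-\frac{K\,\theta_{\delta,k,q}}{\tau_{k,q}(|z-F_{T-\delta}|_\delta)}\Big)_+\Big]dz.
$$

\textbf{C.} The threshold is optimal. For every $y$ and every $t>\Theta_{k,q}(|y|)$ there is a functional with $F_{T-\delta}=0$, $C_\delta=I$, $R_\delta\in\bigcap_{m,p}\D^{m,p}$ and $\theta_{\delta,k,q}<t$, whose law vanishes near $y$.

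\textbf{D.} The regularity is optimal. Suppose that neither $(k-1,q)$ nor $(m-1,p)$ belongs to $\cl S_d$. For every $y$ and every $t>0$ there is a functional with $F_{T-\delta}=0$, $C_\delta=I$, $R_\delta\in\D^{k,q}\cap\D^{m,p}$ and $\theta_{\delta,k,q}<t$, such that $y\notin\Pos(F)$.
\end{theorem}

\textbf{Proof.} \textbf{A, B.} Split the Brownian path into its past $\omega'$ up to $T-\delta$ and its later increments. Approximating by cylindrical functionals and using Fubini's theorem, we see that for a.e. $\omega'$ the section $R_\delta(\omega',\cdot)$ belongs to $\D^{k,q}$, and in case A also to $\D^{m,p}$. Fix such an $\omega'$ with $\det C_\delta\neq0$. Then
$$
C_\delta^{-1/2}(F-F_{T-\delta})=G+R,\qquad G=C_\delta^{-1/2}G_\delta,\quad R=C_\delta^{-1/2}R_\delta.
$$
The kernels of $G$ are deterministic and orthonormal, and $\|R\|_{k,q}=\theta_{\delta,k,q}(\omega')$. Part A follows from Proposition \ref{prop-slice} $i)$ at the point $C_\delta^{-1/2}(y-F_{T-\delta})$, Lemma \ref{lem-mix} and Theorem \ref{th-size}. Part B follows from Proposition \ref{prop-slice} $ii)$ by an affine change of variables and integration in $\omega'$.

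\textbf{C, D.} Take $G_\delta^i=\delta^{-1/2}(W^i_T-W^i_{T-\delta})$, $i\leq d$, and $R_\delta=u(G_\delta)$. Then $\theta_{\delta,k,q}=\|u\|_{k,q}$. For C, choose $u=f-\id$ with $f\in\cl O(y)$ and $\|u\|_{k,q}<t$. For D, choose $u$ as in Example \ref{ex-reg} $ii)$. $\square$

By C, every valid threshold, including (\ref{old}), lies below the corresponding $\Theta_{k,q}$. For instance, in the plane one may use the norm of $\D^{1,2}$, with a threshold of order $(1+r)^{-1}e^{-r^2/4}$. For $d\geq3$ this norm admits no positive threshold.

\medskip

We turn to the criterion without derivatives. In the rest of the paper, $(\cl F_t)$ may be any filtration for which $W$ is a Brownian motion. Suppose that (\ref{deco}) holds for each term of a sequence $T\geq\delta_0>\delta_1>\cdots>0$. We write $t_n=T-\delta_n$ and
$$
F=F_n+G_n+R_n,\qquad G_n=\int_{t_n}^Th_n\,dW,
$$
and similarly $C_n$ and $|\cdot|_n$. Conditioning on $\cl F_{t_n}$ is denoted by $\E_n$ and $\P_n$. We fix $q>1$, $q'=q/(q-1)$ and $\kappa\in(0,1/2]$. We assume that there are numbers $\theta_n\geq0$ and decreasing events $\Gamma_n\in\cl F_{t_n}$ such that $\det C_0\neq0$ on $\Gamma_0$ and
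\begin{align}
&\kappa\,C_n\leq C_{n+1}\leq(1-\kappa)C_n&&\mbox{on }\Gamma_{n+1},\label{H1}\\
&\E_n\big(|R_n|_n^q\big)+\P_n(\Gamma_{n+1}^c)\leq\theta_n^q&&\mbox{on }\Gamma_n.\label{H2}
\end{align}
The events $\Gamma_n$ serve for localization, and may all be equal to $\Omega$. Condition (\ref{H1}) allows different directions to scale at different rates.

On $\Gamma_n$ we set $\xi_n^2=\E_{n+1}(|R_n-R_{n+1}|_n^2)$. Given $\ep_0>0$ and $y\in\R^d$, let $\widetilde\Gamma_n=\Gamma_n\cap\{\xi_j\leq\ep_0\mbox{ for all }j<n\}$ and
$$
p_n=\I_{\widetilde\Gamma_n}\,g_{C_n}(y-F_n),\qquad w_n=\I_{\widetilde\Gamma_n}\,g_{q'C_n}(y-F_n).
$$
The sequence $p_n$ is almost a martingale. Its defect is controlled by the wider Gaussian $w_n$, which contracts in mean up to a multiple of $p_n$.

\begin{lemma}\label{lem-step}
There are $\ep_0,\ep_1\in(0,1]$ and $K_0$, depending on $d,q,\kappa$ only, such that if (\ref{H1}) and (\ref{H2}) hold with $\sup_n\theta_n\leq\ep_1$, then for all $n$ and $y$
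\begin{align}
|\E_np_{n+1}-p_n|&\leq K_0(\theta_n+\theta_{n+1})\,w_n,\label{step1}\\
\E_nw_{n+1}&\leq\tfrac12w_n+K_0\,p_n.\label{step2}
\end{align}
\end{lemma}

\textbf{Proof.} Here $K$ depends on $d,q,\kappa$. Choose $\nu\in(1,q')$ so close to $1$ that
$$
\mu:=1+(\nu q'-1)(1-\kappa/2)<q',
$$
and then $\ep_0\leq\kappa/4$ such that $\nu_1:=1+4\ep_0/\kappa<\nu$. Outside $\widetilde\Gamma_n$ all terms vanish, so we work on $\widetilde\Gamma_n$. Both inequalities are invariant under $\cl F_{t_n}$-measurable affine changes of coordinates. We may therefore assume that $F_n=0$ and $C_n=I$.

\textbf{Step 1: comparison of two consecutive decompositions.} Set
$$
U=\int_{t_n}^{t_{n+1}}h_n\,dW,\qquad\widehat C=\int_{t_{n+1}}^Th_nh_n^*\,ds,\qquad\Delta=F_{n+1}-U.
$$
The matrix $\widehat C$ is $\cl F_{t_n}$-measurable, and under $\P_n$ the vector $U$ is centered Gaussian with covariance $I-\widehat C$. Subtracting the two decompositions gives
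$$
R_n-R_{n+1}=\Delta+\int_{t_{n+1}}^T(h_{n+1}-h_n)\,dW,\qquad\xi_n^2=|\Delta|^2+\int_{t_{n+1}}^T|h_{n+1}-h_n|^2ds.
$$
So $R_n-R_{n+1}$ is Gaussian under $\P_{n+1}$, and the equivalence of Gaussian moments yields $\xi_n^q\leq K\,\E_{n+1}|R_n-R_{n+1}|^q$. On $\Gamma_{n+1}$ we have $C_{n+1}\leq I$, hence $|R_{n+1}|\leq|R_{n+1}|_{n+1}$. Let
$$
\zeta=\xi_n\I_{\widetilde\Gamma_{n+1}}+\I_{\widetilde\Gamma_{n+1}^c}\leq\ep_0^{-1}\xi_n\I_{\Gamma_{n+1}}+\I_{\Gamma_{n+1}^c}.
$$
By (\ref{H2}) at steps $n$ and $n+1$,
\begin{equation}\label{zeta}
(\E_n\zeta^q)^{1/q}\leq K(\theta_n+\theta_{n+1}).
\end{equation}
We choose $\ep_1$ so that the right-hand side is less than $1$. Then $\P_n(\widetilde\Gamma_{n+1})>0$.

On $\widetilde\Gamma_{n+1}$, the restrictions of $h_n$ and $h_{n+1}$ to $[t_{n+1},T]$ define operators from $L^2$ to $\R^d$ of norm at most $1$, whose difference has norm at most $\xi_n$. So $C_{n+1}-\widehat C$ has operator norm at most $2\xi_n\leq2\ep_0$. By (\ref{H1}) this implies
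\begin{equation}\label{Chat}
(\kappa/2)I\leq\widehat C\leq(1-\kappa/2)I.
\end{equation}
Since $\widehat C$ is $\cl F_{t_n}$-measurable and $\P_n(\widetilde\Gamma_{n+1})>0$, (\ref{Chat}) holds a.s. on $\widetilde\Gamma_n$.

\textbf{Step 2: Gaussian estimates.} On $\widetilde\Gamma_{n+1}$ we have $|\Delta|\leq\xi_n\leq1$, and the matrices $M_t=\widehat C+t(C_{n+1}-\widehat C)$, $t\in[0,1]$, satisfy $(\kappa/2)I\leq M_t\leq\nu_1\widehat C$. Therefore
$$
\big|\partial_t\,g_{M_t}(x-t\Delta)\big|\leq K\xi_n(1+|x|^2)\,g_{M_t}(x-t\Delta)\leq K\xi_n\,e^{K|x|}g_{\nu_1\widehat C}(x).
$$
In the same way $g_{q'C_{n+1}}(x-\Delta)\leq Ke^{K|x|}g_{\nu_1q'\widehat C}(x)$. As $\nu_1<\nu$, we obtain on $\widetilde\Gamma_{n+1}$, for all $x$,
\begin{equation}\label{gauss}
|g_{C_{n+1}}(x-\Delta)-g_{\widehat C}(x)|\leq K\xi_n\,g_{\nu\widehat C}(x),\qquad g_{q'C_{n+1}}(x-\Delta)\leq Kg_{\nu q'\widehat C}(x).
\end{equation}

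\textbf{Step 3: conclusion.} We use (\ref{gauss}) with $x=y-U$. Note that $\E_ng_{\widehat C}(y-U)=g(y)=p_n$. Also $g_{\widehat C}\leq Kg_{\nu\widehat C}$, and $(g_{\nu\widehat C})^{q'}\leq Kg_{\widehat C}$ because $\nu\leq q'$. By H\"older's inequality and (\ref{zeta}),
$$
|\E_np_{n+1}-p_n|\leq K\,\E_n\big(\zeta\,g_{\nu\widehat C}(y-U)\big)\leq K(\theta_n+\theta_{n+1})\,g(y)^{1/q'}.
$$
This is (\ref{step1}). Next, by (\ref{gauss}) and (\ref{Chat}),
$$
\E_nw_{n+1}\leq Kg_{I+(\nu q'-1)\widehat C}(y)\leq Ke^{-|y|^2/(2\mu)}.
$$
Since $\mu<q'$, the last term is at most $\frac12w_n$ outside a ball whose radius depends on $d,q,\kappa$ only. Inside this ball it is at most $Kp_n$. This is (\ref{step2}). $\square$

\begin{theorem}\label{th-multi}
Assume (\ref{H1}) and (\ref{H2}), with $q>1$ and $\Sigma:=\sum_n\theta_n<\infty$. There is $K=K(d,q,\kappa)$ such that, on $\Gamma_0$, for every Borel set $A$
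\begin{equation}\label{multi}
\P_0(F\in A)\geq\int_Ag_{C_0}(z-F_0)\Big(1-K\Sigma\,e^{|z-F_0|_0^2/(2q)}\Big)_+dz.
\end{equation}
In particular, $y\in\Pos(F)$ if the event $\Gamma_0\cap\{K\Sigma<e^{-|y-F_0|_0^2/(2q)}\}$ has positive probability.
\end{theorem}

\textbf{Proof.} Enlarging $K_0$, we have $K_0\geq1$ and $p_0\leq K_0w_0$. We may assume that $\Sigma\leq\ep_1$ and $8K_0^2\Sigma\leq1$, since otherwise (\ref{multi}) is trivial for $K$ large. Fix $y$, and set $a_n=\E_0p_n$, $b_n=\E_0w_n$ and $\bar b_n=\max_{j\leq n}b_j$. By (\ref{step1}),
$$
|a_n-a_0|\leq2K_0\Sigma\,\bar b_n.
$$
Inserting this in (\ref{step2}) gives
$$
b_{n+1}\leq\tfrac12\bar b_n+K_0^2b_0+2K_0^2\Sigma\,\bar b_n\leq\tfrac34\bar b_n+K_0^2b_0.
$$
By induction $\bar b_n\leq4K_0^2b_0$ for all $n$. On $\Gamma_0$ we have $b_0\leq a_0e^{|y-F_0|_0^2/(2q)}$, so that
\begin{equation}\label{an}
a_n\geq g_{C_0}(y-F_0)\Big(1-8K_0^3\Sigma\,e^{|y-F_0|_0^2/(2q)}\Big)_+.
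\end{equation}
As a function of $y$, $a_n$ is the density of the measure $A\mapsto\P_0(\widetilde\Gamma_n,\,F_n+G_n\in A)$. Let $\varphi\geq0$ be bounded and $1$-Lipschitz. Since $C_n\leq C_0$ on $\Gamma_n$, we get
$$
\E_0\varphi(F)\geq\E_0\big(\I_{\widetilde\Gamma_n}(\varphi(F_n+G_n)-|R_n|)\big)\geq\int\varphi(y)a_n(y)\,dy-|C_0|^{1/2}\theta_n.
$$
We insert (\ref{an}) and let $n\to\infty$. This gives (\ref{multi}) with $\varphi$ in place of $\I_A$, and hence for all Borel sets. The integrand in (\ref{multi}) is continuous in $z$, so the last assertion follows from Lemma \ref{lem-mix}. $\square$

Section \ref{sect-counter} shows that summability and $q>1$ are both needed. We do not claim that the dependence of (\ref{multi}) on $|z-F_0|_0$ is optimal.

\section{Examples}\label{sect-ex}

\subsection{It\^o processes under a Dini condition}

Let $Z=(X,Y)$ take values in $\R^d\times\R^l$, where $l=0$ is allowed, and let
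$$
X_t=x_0+\int_0^t\sigma_s\,dW_s+\int_0^tb_s\,ds,\qquad Y_t=y_0+\int_0^t\alpha_s\,dW_s+\int_0^t\beta_s\,ds.
$$
The four coefficients are progressively measurable and bounded by a constant $\Lambda$. The only regularity assumption concerns $\sigma$: for some non-decreasing function $\varpi\geq0$ and all $t\leq s\leq T$,
\begin{equation}\label{dini}
\E\Big(\big|\sigma_s-\E(\sigma_s\,|\,\cl F_t)\big|^2\,\Big|\,\cl F_t\Big)\leq\varpi(s-t)^2,\qquad\int_0^1\frac{\varpi(u)}u\,du<\infty.
\end{equation}
Ellipticity is required only on an open set $O\subset\R^{d+l}$: for some $\lambda\in(0,\Lambda^2]$,
\begin{equation}\label{ell}
\sigma_t\sigma_t^*\geq\lambda I\quad\mbox{whenever }Z_t\in O.
\end{equation}

\begin{theorem}\label{th-ito}
Assume (\ref{dini}) and (\ref{ell}).

$i)$ If $(x,y)\in O$ lies in the support of the law of $Z_T$, then $x\in\Pos(X_T)$.

$ii)$ Let $l=0$. Suppose that $x_0$ is joined to $x$ by a curve of length $\ell$ which stays at distance at least $2\ep>0$ from $O^c$. Then, for all Borel subsets $A$ of a neighborhood of $x$,
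$$
\P(X_T\in A)\geq\frac1{KT^{d/2}}\exp\Big(-K\Big(T+\frac{\ell^2}T\Big)\Big)\leb(A),
$$
where $K$ depends on $d,\lambda,\Lambda,\varpi,\ep$ only. If $O=\R^d$, one can take $\ell=|x-x_0|$ and $\ep=1$.
\end{theorem}

Both parts rest on an estimate in short time.

\begin{lemma}\label{lem-short}
For $\ep>0$ there are $\delta_*,c>0$, depending on $d,\lambda,\Lambda,\varpi,\ep$ only, with the following property. If $0<\delta\leq\delta_*$ and $t+\delta\leq T$, then on $\{\mathrm{dist}(Z_t,O^c)\geq\ep\}$
$$
\P(X_{t+\delta}\in A\,|\,\cl F_t)\geq c\,\delta^{-d/2}\,\leb\big(A\cap B_{3\sqrt\delta}(X_t)\big).
$$
\end{lemma}

\textbf{Proof.} We apply Theorem \ref{th-multi} to $F=X_{t+\delta}$, with horizon $t+\delta$ and $q=2$. Put $\varrho=\lambda/(4\Lambda^2)$, $\delta_n=\varrho^n\delta$, $t_n=t+\delta-\delta_n$, and
$$
F_n=X_{t_n},\qquad h_n(s)=\E_n\sigma_s,\qquad R_n=\int_{t_n}^{t+\delta}(\sigma_s-h_n(s))\,dW_s+\int_{t_n}^{t+\delta}b_s\,ds.
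$$
Let $\Gamma_n$ be the event that $\mathrm{dist}(Z_t,O^c)\geq\ep$ and $|Z_{t_{j+1}}-Z_{t_j}|\leq\delta_j^{1/4}$ for all $j<n$. We take $\delta_*\leq1$ so small that $\sum_j\delta_j^{1/4}\leq\ep/2$. For $s\in[t_n,t+\delta]$ one has $\E_n|Z_s-Z_{t_n}|^2\leq K\delta_n$. Hence, on $\Gamma_n$,
$$
\P_n(\Gamma_{n+1}^c)\leq K\delta_n^{1/2},\qquad\P_n(Z_s\notin O)\leq K\delta_n/\ep^2.
$$
For a unit vector $e$ and $\delta_*$ small, it follows that on $\Gamma_n$
$$
|h_n(s)^*e|^2=\E_n|\sigma_s^*e|^2-\E_n|(\sigma_s-h_n(s))^*e|^2\geq\lambda\,\P_n(Z_s\in O)-\varpi(\delta)^2\geq\lambda/2.
$$
So $\frac\lambda2\delta_nI\leq C_n\leq\Lambda^2\delta_nI$ on $\Gamma_n$, and (\ref{H1}) holds with $\kappa=2\varrho^2$.

By It\^o's isometry, $\E_n|R_n|^2\leq2\delta_n\varpi(\delta_n)^2+2\Lambda^2\delta_n^2$. Thus (\ref{H2}) holds with $\theta_n=K(\varpi(\delta_n)+\delta_n^{1/4})$, and
$$
\Sigma\leq K\Big(\varpi(\delta)+\int_0^\delta\frac{\varpi(u)}u\,du+\delta^{1/4}\Big).
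$$
This tends to $0$ with $\delta$. For $z\in B_{3\sqrt\delta}(X_t)$ we have $|z-X_t|_0^2\leq18/\lambda$. So, for $\delta_*$ small, the integrand in (\ref{multi}) is at least $\frac12g_{C_0}(z-X_t)\geq c\,\delta^{-d/2}$ on this ball. $\square$

\textbf{Proof of Theorem \ref{th-ito}.} $i)$ Let $z=(x,y)$. Choose $\ep$ with $B_{3\ep}(z)\subset O$, and put $\eta=\ep/(1+2\Lambda/\sqrt\lambda)$. We have $\P(|Z_T-z|<\eta)>0$. By continuity of the paths, there is $\delta\leq\min(\delta_*,T/2)$ such that with positive probability $|Z_t-z|<\eta$ for all $t\in[T-2\delta,T]$. Let $s_1=T-\delta$ and $s_0=s_1-\tau$, with $0<\tau\leq\delta$. The event $E=\{|Z_{s_0}-z|<\eta\}$ has positive probability for every such $\tau$.

We now steer $X$ to $x$ during $[s_0,s_1]$. Let $S=s_1\wedge\inf\{t\geq s_0:|Z_t-z|\geq2\ep\}$ and
$$
\phi_t=\I_E\I_{\{s_0\leq t<S\}}\,\sigma_t^*(\sigma_t\sigma_t^*)^{-1}\frac{x-X_{s_0}}\tau.
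$$
By (\ref{ell}), $|\phi_t|\leq\eta/(\tau\sqrt\lambda)$. Girsanov's theorem gives a probability $\mathbb Q$ equivalent to $\P$ under which $W-\int\phi\,dt$ is a Brownian motion. For $t\in[s_0,s_1]$ write
$$
Z_t=Z_{s_0}+\int_{s_0}^t(\sigma_s\phi_s,\alpha_s\phi_s)\,ds+N_t,\qquad N^*=\sup_{s_0\leq t\leq s_1}|N_t|.
$$
The integral has norm at most $2\Lambda\eta/\sqrt\lambda$, and Doob's inequality gives $\E^{\mathbb Q}((N^*)^2\,|\,\cl F_{s_0})\leq K\tau$. For $\tau$ small, the event $E\cap\{N^*<\min(\ep,\sqrt\delta)\}$ therefore has positive probability under $\mathbb Q$, and so under $\P$. On this event $|Z_t-z|<2\ep$ on $[s_0,s_1]$. Hence $S=s_1$, $|X_{s_1}-x|<\sqrt\delta$ and $\mathrm{dist}(Z_{s_1},O^c)\geq\ep$. Lemma \ref{lem-short} at time $s_1$ gives (\ref{pos}) for $X_T$ on the ball $B_{\sqrt\delta}(x)$.

$ii)$ We use the classical chaining argument, as in \cite{KH,B}. Let
$$
N=\big\lceil\max(T/\delta_*,\,T/\ep^2,\,\ell^2/T)\big\rceil,\qquad\delta=T/N.
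$$
Choose points $x_0,x_1,\ldots,x_N=x$ on the curve with $|x_{j+1}-x_j|\leq\ell/N\leq\sqrt\delta$. On $E_j=\{|X_{j\delta}-x_j|<\sqrt\delta\}$ we have $\mathrm{dist}(X_{j\delta},O^c)\geq\ep$ and $B_{\sqrt\delta}(x_{j+1})\subset B_{3\sqrt\delta}(X_{j\delta})$. By Lemma \ref{lem-short}, $\P(E_{j+1})\geq c_1\P(E_j)$ with $c_1=c\,\leb(B_1)$. A last application gives, for $A\subset B_{\sqrt\delta}(x)$,
$$
\P(X_T\in A)\geq c_1^{N-1}c\,\delta^{-d/2}\,\leb(A).
$$
It remains to note that $\delta\leq T$ and $N\leq1+K(T+\ell^2/T)$. $\square$

\begin{example}
$i)$ Let $\sigma_s=\sigma(s,Z_{\cdot\wedge s})$, where $\sigma$ is bounded and measurable and $|\sigma(s,v)-\sigma(s,v')|\leq\vartheta(\|v-v'\|_\infty)$ for all paths $v,v'$. Suppose that $\vartheta$ is a concave modulus with $\int_0^1\vartheta(u)du/u<\infty$. The variable $\sigma(s,Z_{\cdot\wedge t})$ is $\cl F_t$-measurable, and $\vartheta(au)\leq(1+a)\vartheta(u)$. So the left-hand side of the first inequality in (\ref{dini}) is at most
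$$
\E\Big(\vartheta\big(\sup_{t\leq u\leq s}|Z_u-Z_t|\big)^2\,\Big|\,\cl F_t\Big)\leq K\vartheta(\sqrt{s-t})^2,
$$
and (\ref{dini}) holds. Theorem \ref{th-ito} thus applies to every weak solution of such a path-dependent equation, with no continuity assumption on $b,\alpha,\beta$. For a diffusion with $C^4_b$ coefficients, the endpoints of skeletons lie in the support, so part $i)$ contains \cite[Theorem 4.1 $i)$]{BC}.

$ii)$ Let $\sigma_s=f(X_s,B_s)$, where $B_s=\int_0^s(s-u)^{H-1/2}dW^1_u$, $0<H\leq1/2$, and $f$ is bounded and H\"older continuous of order $a$. Comparing $\sigma_s$ with $f(X_t,\E(B_s\,|\,\cl F_t))$ gives (\ref{dini}) with $\varpi(u)=Ku^{aH}$. If $ff^*\geq\lambda I$, we obtain a Gaussian lower bound, however small $a$ and $H$ are.
\end{example}

\subsection{A Brownian motion pushed away from the origin}\label{sect-counter}

Here $W$ is $d$-dimensional, $T=1$, $\delta_n=4^{-n}$, $h_n=I$, $\Gamma_n=\Omega$ and $F_0=0$. Then $|x|_n=2^n|x|$, and (\ref{H1}) holds with $\kappa=1/4$.

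\begin{proposition}\label{prop-counter}
$i)$ For every non-increasing sequence $\theta_n>0$ with $\sum_n\theta_n=\infty$, there is a functional $F$ such that $|R_n|_n\leq\theta_n$ a.s. for all $n$ and $0\notin\Pos(F)$.

$ii)$ There are sequences $\theta_n$ with arbitrarily small sum, and functionals $F$, such that $\E_n|R_n|_n\leq\theta_n$ a.s. for all $n$ and $0\notin\Pos(F)$.
\end{proposition}

\textbf{Proof.} \textbf{Step 1: construction.} Let $\ep_*=\min(\ep_0,\ep_1)$, with the constants of Lemma \ref{lem-step} for $q'=5$. Given $\cl F_{t_n}$-measurable variables $\beta_n\in[0,\ep_*]$, define recursively
$$
V_n=F_n+W_{t_{n+1}}-W_{t_n},\qquad D_n=\{1\leq|V_n|_{n+1}\leq2\},\qquad F_{n+1}=V_n+\beta_n\I_{D_n}\frac{V_n}{|V_n|_{n+1}}.
$$
Let $F=\lim_nF_n$. Then $F=F_n+G_n+R_n$, with
\begin{equation}\label{Rn}
|R_n|_n\leq\sum_{j\geq n}2^{n-j-1}\beta_j\I_{D_j}\leq\ep_*.
\end{equation}
Lemma \ref{lem-step} applies with the constant sequence $\ep_*$, and $\widetilde\Gamma_n=\Omega$ because $\xi_n\leq\ep_*$. We take $y=0$. Since $|F_{n+1}|_{n+1}=|V_n|_{n+1}+\beta_n\I_{D_n}$, there is $c>0$ such that
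$$
p_{n+1}\leq g_{C_{n+1}}(V_n)-c\,2^{nd}\beta_n\I_{D_n}.
$$
Also $\E_ng_{C_{n+1}}(V_n)=p_n$. So $\E p_n$ decreases. Summing the decrements, and using (\ref{step2}), we get
\begin{equation}\label{sum}
\sum_n2^{nd}\,\E\big(\beta_n\P_n(D_n)\big)<\infty,\qquad\sup_n\E w_n<\infty.
\end{equation}

\textbf{Step 2: a consequence of positivity.} If $|F|_n\leq L/2$ and $|F_n|_n>L$, then $|F_n|_n\leq2|G_n|_n+2$ by (\ref{Rn}). The Gaussian tail bound gives
$$
\P_n(|F_n|_n\leq2|G_n|_n+2)\leq Ke^{-|F_n|_n^2/10}\leq K2^{-nd}w_n.
$$
By (\ref{sum}), it follows that $2^{nd}\P(|F_n|_n\leq L)\geq2^{nd}\P(|F|_n\leq L/2)-K$. Suppose now that $0\in\Pos(F)$. Then there are $c,\eta>0$ and $L_0\geq1$ such that
\begin{equation}\label{mass}
2^{nd}\,\P(|F_n|_n\leq L)\geq cL^d\qquad\mbox{for }L_0\leq L\leq\eta2^n.
\end{equation}
Moreover, under $\P_n$ the vector $2^{n+1}V_n$ is Gaussian with mean $2^{n+1}F_n$ and covariance $3I$. So, for some $K_1=K_1(d)$ and all $L\geq1$,
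\begin{equation}\label{Dn}
\P_n(D_n)\geq e^{-K_1L^2}\quad\mbox{on }\{|F_n|_n\leq L\}.
\end{equation}

\textbf{Step 3: choice of $\beta_n$.} For $i)$, take $\beta_n=\min(\theta_n,\ep_*)$. Then $|R_n|_n\leq\theta_n$ by (\ref{Rn}). If $0\in\Pos(F)$, then (\ref{sum}), (\ref{mass}) and (\ref{Dn}) with $L=L_0$ give $\sum_n\beta_n<\infty$, which is false.

For $ii)$, fix any $t>0$ and take
$$
\theta_n=\frac t{(n+2)\ln^{3/2}(n+2)},\qquad\beta_n=\min\Big(\ep_*,\frac{\theta_n}{\P_n(D_n)}\Big).
$$
Then $\sum_n\theta_n\leq Kt$, and $\E_n|R_n|_n\leq\theta_n$ by (\ref{Rn}). Let $L_n=(\ln n/K_1)^{1/2}$. For large $n$, on $\{|F_n|_n\leq L_n\}$ we have $\P_n(D_n)\geq1/n$, and hence $\beta_n\P_n(D_n)=\theta_n$. If $0\in\Pos(F)$, then (\ref{sum}) and (\ref{mass}) give $\sum_{n\geq2}\theta_n(\ln n)^{d/2}<\infty$. This is false for every $d\geq1$. $\square$

\appendix
\section{Proof of (\ref{piM}) and (\ref{hardy})}\label{app}

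\textbf{Proof of (\ref{piM}).} Let $|x|=M+t$ with $t>0$. Since $0\leq\rho(t)\leq\min(t,2)$ and $M\geq1$,
$$
\det\nabla\pi_M(x)=\rho'(t)\Big(\frac{M+\rho(t)}{M+t}\Big)^{d-1}\geq e^{-t}(1+t)^{1-d},\qquad\frac{g(x)}{g(\pi_M(x))}\leq e^{-(t-2)_+^2/2}.
$$
So $g\leq K\,(g\circ\pi_M)\det\nabla\pi_M$, with $K$ independent of $M$. By the chain rule, $|\nabla^j(v\circ\pi_M)|\leq K\sum_{i\leq j}|\nabla^iv|\circ\pi_M$. A change of variables gives
$$
\sum_{j=0}^k\int_{|x|>M}|\nabla^j(v\circ\pi_M)|^q\,d\gamma\leq K\sum_{j=0}^k\int_{M<|x|<M+2}|\nabla^jv|^q\,d\gamma.
$$
As $v\circ\pi_M=v$ on $B_M$, both assertions follow. $\square$

\textbf{Proof of (\ref{hardy}).} By density and Fatou's lemma we may take $u\in C_c^\infty$. Let $w$ be a smooth tensor field with compact support and let $a\geq0$. We apply the identity $\int x\cdot V\,d\gamma=\int\mathrm{div}\,V\,d\gamma$ to the Lipschitz field $V=|w|^q\langle x\rangle^{a-2}x$. This gives
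$$
\int|w|^q\langle x\rangle^ad\gamma\leq K\int|w|^q\langle x\rangle^{a-2}d\gamma+q\int|w|^{q-1}|\nabla w|\langle x\rangle^{a-1}d\gamma.
$$
For a suitable $K'$ we have $K\langle x\rangle^{a-2}\leq\frac14\langle x\rangle^a+K'$ and, by Young's inequality,
$$
q|w|^{q-1}|\nabla w|\langle x\rangle^{-1}\leq\tfrac14|w|^q+K'|\nabla w|^q\langle x\rangle^{-q}.
$$
Absorbing two terms in the left-hand side, we obtain
$$
\int|w|^q\langle x\rangle^ad\gamma\leq2K'\int\big(|w|^q+|\nabla w|^q\langle x\rangle^{a-q}\big)d\gamma.
$$
Taking $w=\nabla^ju$ and $a=(k-j)q$ for $j=k-1,\ldots,0$ in turn proves (\ref{hardy}). $\square$

\end{document}
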